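\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\d{\mathrm{d}}
\def\nn{\mathbf{n}}
\def\kk{\mathbf{k}}
\def\jj{\mathbf{j}}
\def\ee{\mathbf{e}}
\def\one{\mathbf{1}}
\def\MM{\mathbf{M}}
\def\XX{\mathbf{X}}
\def\F{\mathcal{F}}
\def\U{\mathcal{U}}
\def\Ed{\mathcal{E}}
\DeclareMathOperator{\perf}{pm}

\title{\bf The complexity of gene tree probabilities under the multispecies coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the probability that the multispecies coalescent on a given species tree produces a given gene tree topology. Whether it can be computed in polynomial time has been a basic open question in phylogenetics. We prove that the problem is \#P-hard, for rooted and for unrooted gene trees, even if one gene is sampled per species and all internal branches share an arbitrary fixed length. With general branch lengths, the counting exponential time hypothesis rules out subexponential algorithms. The proofs write the probability as a finite mixture whose weights evolve through the death process dual to a Wright--Fisher diffusion, as in the smoothing problem for Fleming--Viot signals. Clades shared by two populations create a pole in these weights, and the order of the pole selects the perfect matchings of a graph. The same mixture gives an exact algorithm whose cost for $N$ species is $3^{N/3}$ up to polynomial factors, and is polynomial when the discordance between the two trees is bounded.
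\end{abstract}

\section{Introduction and summary of results}

\subsection{Problem statement}

The genealogy of genes sampled from related species need not have the shape of the species phylogeny. The standard model for this discordance is the multispecies coalescent \citep{PN88,RY03}. A \emph{species tree} $S$ is a rooted binary tree with $N$ labelled leaves. Each branch $b$ represents a population and has a length $t_b>0$, and an infinite branch is placed above the root. One gene is sampled from each leaf. The ancestral lineages move towards the root, and any two of them merge at rate one while they are in the same branch, as in \citet{K82}. Discarding the times of the mergers leaves a random rooted binary tree on the $N$ labels, the \emph{gene tree}.

We write $P_S(G)$ for the probability that the gene tree equals $G$, and $P^{u}_S(G)$ for the probability that it equals $G$ once both roots are forgotten. These are the likelihoods used to infer $S$ from rooted or unrooted gene trees \citep{W12,ADR11}. They do not depend on the lengths of the pendant branches, which can always be chosen so that $S$ is ultrametric.

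\citet{DS05} expressed $P_S(G)$ as a sum over coalescent histories, and \citet{W12} gave a faster recursion over ancestral configurations. Both methods take exponential time in the worst case, and the number of configurations can grow like $1.50^N$ \citep{DR17}. Polynomial algorithms are known if the order of the mergers is part of the data \citep{SD12}, if many genes are sampled from a bounded number of populations \citep{W16}, and if $G$ is concordant with $S$ \citep{TSP21}. The last paper describes the efficient computation of $P_S(G)$ in general as a fundamental open problem. To our knowledge, neither a polynomial algorithm nor a hardness result has been available.

We settle the question with a method that resembles one \citet{ALR22} developed for a different purpose, the smoothing of a Fleming--Viot diffusion sampled at several times. Their argument builds on the dualities of \citet{EG93}, \citet{PR14} and \citet{PRS16}, and has three steps. Duality turns the likelihood of data collected at another time into a finite mixture, indexed by the numbers of surviving lineages of each type. The mixtures coming from different times are then multiplied, which produces one factor for each type and one for the total count. Finally, the factor of a type diverges in the nonatomic limit when lineages from different times share that type, and the order of this divergence decides which components remain. Here populations take the place of sampling times, and clades of $G$ take the place of types. The first two steps have analogues in our algorithm, and the third in our hardness proof.

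\subsection{Summary of results}

For a branch $b$, let $w_b$ be the number of maximal clades of $G$ made of species lying below $b$. This is the smallest number of lineages that can leave $b$ if the gene tree is to be $G$. The quantity $w=\max_b w_b$ measures discordance, and equals one exactly when $G$ and $S$ have the same topology. By \emph{evaluating} a probability we mean returning a rational number within $2^{-d}$ of it, where $d$ is part of the input and is written in unary.

\begin{theorem}\label{main}
Fix any real number $t>0$.
\begin{itemize}
\item[A.] Evaluating $P_S(G)$ is \#P-hard under polynomial-time Turing reductions, even if every internal branch of $S$ has length $t$. The same holds for $P^u_S(G)$.
\item[B.] Let the internal branch lengths be positive integer multiples of $t$, written in unary. Under the counting exponential time hypothesis there is $\varepsilon>0$ such that neither probability can be evaluated in time $2^{\varepsilon N}$ times a polynomial in the size of the input.
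\item[C.] For arbitrary branch lengths, $P_S(G)$ can be computed from the numbers $e^{-t_b}$ with $N^{O(1)}\min\{3^{N/3},N^{2w}\}$ arithmetic operations.
\end{itemize}
\end{theorem}

Statement A gives a negative answer to the question above, unless every \#P problem can be solved in polynomial time. If $e^{-t}$ is rational then so is $P_S(G)$, and its exact computation is \#P-hard. The difficulty does not come from very short or very long branches, since the input in statement A consists of two tree topologies and the precision alone. Statements B and C show that the worst-case cost is exponential in $N$, with a base of at most $3^{1/3}<1.443$. Statement C also extends the polynomial algorithm of \citet{TSP21} from $w=1$ to every bounded $w$. The idea of recording numbers of lineages rather than their identities is already present there, in \citet{W16}, and for biallelic markers in \citet{B12}.

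The lower bounds concern exact or high-precision evaluation. We do not determine whether $P_S(G)$ can be approximated within a fixed relative error in polynomial time.

\subsection{General notation and organisation of the paper}

Roots are at the top, so that going up a tree means going back in time. We regard $S$ as a metric tree and integrate over it with respect to length. A clade of $G$ is the set of leaves below a node, single leaves included, and a cherry is an internal node whose children are leaves. For a vector $\nn$ of nonnegative integers, $|\nn|$ is the sum of its entries, and $\ee_i$ is the $i$th unit vector. We put $(a)_k=a(a+1)\cdots(a+k-1)$, and $\binom z2=z(z-1)/2$ for every integer $z$.

Section \ref{sec:op} introduces two operators on mixture weights. Section \ref{sec:rec} shows that they compute $P_S(G)$, which proves statement C. Statements A and B are proved in Section \ref{sec:hard}.

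\section{Some operators on mixtures}\label{sec:op}

Fix $G$ and $S$. An internal node of $G$ is \emph{available} on a branch $b$ if all species in its clade lie below $b$. The maximal clades $C_1,\ldots,C_{w_b}$ made of such species partition the species below $b$, and we call them the \emph{types} of $b$. Since $C_i$ contains $|C_i|-1$ internal nodes, we index mixture components by
\[
\MM_b=\{\nn\in\mathbb Z_+^{w_b}:\ n_i\le |C_i|-1\ \text{ for all }i\},
\qquad |\MM_b|=\prod_i|C_i|.
\]
The following operators act on nonnegative functions $\mu$ on these sets.

\begin{itemize}
\item \emph{Propagation.} Put $\theta=2w_b$, and let $p_{\nn,\kk}(s)$ be the transition probabilities of the death process on $\MM_b$ that jumps from $\nn$ to $\nn-\ee_i$ at rate $n_i(\theta+|\nn|-1)/2$. Define
\begin{equation}\label{F}
\F_s(\mu)(\kk)=e^{-\binom{w_b}{2}s}\sum_{\nn\ge\kk}\mu(\nn)\,p_{\nn,\kk}(s).
\end{equation}
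Each jump removes one of the $|\nn|$ units uniformly at random. The total $|\nn|$ is a death process with the distinct integer rates $\lambda_j=j(\theta+j-1)/2$, so its transition probabilities are
\begin{equation}\label{q}
q_{n,k}(s)=\bigg(\prod_{j=k+1}^{n}\lambda_j\bigg)\sum_{j=k}^{n}
\frac{e^{-\lambda_js}}{\prod_{k\le l\le n,\ l\ne j}(\lambda_l-\lambda_j)};
\end{equation}
see also \citet{T84}.

\item \emph{Product.} Let $b',b''$ be the daughters of $b$, and let $V_b$ be the set of \emph{new} nodes, those available on $b$ but on neither daughter. The clade of a new node $v$ is a union of types of the daughters. For $\nn'\in\MM_{b'}$ and $\nn''\in\MM_{b''}$, let $h_v$ be the sum of the entries of $\nn',\nn''$ indexed by these types, plus the number of new nodes below or equal to $v$. Define $\nn'*\nn''\in\MM_b$ as follows. Its $i$th entry is $h_v$ if $C_i$ is the clade of a new node $v$. Otherwise $C_i$ is a type of a daughter, and it keeps its entry. Set
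\begin{equation}\label{U}
\U(\mu',\mu'')(\nn)=\sum_{\nn'*\nn''=\nn}
\frac{2^{|V_b|}\,(2w_{b'})_{|\nn'|}\,(2w_{b''})_{|\nn''|}}{(2w_b)_{|\nn|}\prod_{v\in V_b}h_v}\,
\mu'(\nn')\mu''(\nn'').
\end{equation}
\end{itemize}

\begin{remark}
The process in \eqref{F} is the typed death process used by \citet{ALR22}. It is dual to the Wright--Fisher diffusion with $w_b$ alleles and all mutation parameters equal to two. That diffusion is the Doob transform of the mutation-free one by the product of the allele frequencies, an eigenfunction with eigenvalue $-\binom{w_b}{2}$. This explains both the value of $\theta$ and the exponential factor in \eqref{F}.
\end{remark}

\section{Gene tree probabilities as finite mixtures}\label{sec:rec}

\subsection{Preliminary results}

Let $x$ be a point of a branch $b$, and write $w(x)=w_b$. Call the genealogy \emph{compatible} at $x$ if every merger below $x$ has formed a clade of $G$. These mergers then correspond to available nodes, and we call the remaining available nodes \emph{pending}. The pending set $T$ contains all available ancestors of its elements, and the number of lineages at $x$ is $w(x)+|T|$. Let $W_x(T)$ be the probability that the genealogy is compatible at $x$ with pending set $T$. Put
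\[
g_z(y)=w(z)y+\binom y2,\qquad E_x=\int_{z\text{ below }x}\binom{w(z)}{2}\d z.
\]
For a node $v$, let $u_v$ be the distance from the lowest point where $v$ is available to the point where its merger occurs. The next lemma rewrites the usual density of the multispecies coalescent \citep{RY03}.

\begin{lemma}\label{integral}
We have
\begin{equation}\label{W}
W_x(T)=e^{-E_x}\int\exp\bigg\{-\int_{z\text{ below }x}g_z(y(z))\,\d z\bigg\}\prod_v\d u_v .
\end{equation}
Here $v$ runs over the available nodes not in $T$, and $y(z)$ is the number of nodes pending at $z$. The outer integral is over all placements of the mergers below $x$ in which each node is above its descendants.
\end{lemma}
\begin{proof}
Each prescribed merger occurs at rate one, and no other merger may occur. The total merger rate at $z$ is $\binom{w(z)+y(z)}2=\binom{w(z)}2+g_z(y(z))$.
\end{proof}

We will repeatedly use the inequality
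\begin{equation}\label{cost}
g_z(y+1)-g_z(y)=w(z)+y\ge1 .
\end{equation}
It shows that keeping one more node pending over a distance $u$ adds at least $u$ to the inner integral in \eqref{W}.

Define the hook product of a set $T$ of internal nodes by
\[
H(T)=\prod_{v\in T}\#\{v'\in T:\ v'\text{ is below or equal to }v\}.
\]
By the hook length formula for forests \citep[Section 5.1.4, Exercise 20]{Kn98}, exactly $|T|!/H(T)$ orderings of $T$ place every node after its descendants. For a pending set $T$, let $T_i$ be its part inside the type $C_i$, and put $\nn(T)=(|T_i|)_i$.

\begin{lemma}\label{hook}
For every pending set $T$ and every type $C_i$,
\[
\sum_{v\text{ minimal in }T_i}\frac1{H(T\setminus\{v\})}=\frac{|T_i|}{H(T)} .
\]
\end{lemma}
\begin{proof}
If $T_i$ is empty both sides vanish. Otherwise, classifying the admissible orderings of $T_i$ by their first element gives $|T_i|!/H(T_i)=\sum_v(|T_i|-1)!/H(T_i\setminus\{v\})$. The claim follows because $H(T)=\prod_lH(T_l)$.
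\end{proof}

\subsection{The recursion}

After division by hook products, the weights of the pending sets can be projected onto their multiplicities. Define
\[
M_x(\nn)=\sum_{T:\,\nn(T)=\nn}\frac{W_x(T)}{H(T)},
\qquad
\mu_x(\nn)=\frac{2^{|\nn|}}{(2w(x))_{|\nn|}}\,M_x(\nn).
\]

\begin{theorem}\label{recursion}
On a pendant branch, $\mu_x(0)=1$. If $x'$ is at distance $s$ above $x$ on the same branch, then $\mu_{x'}=\F_s(\mu_x)$. At the lower end of a non-pendant branch, $\mu_x=\U(\mu',\mu'')$, where $\mu',\mu''$ are the weights at the upper ends of its daughters. Finally, at the lower end $x$ of the root branch,
\[
P_S(G)=\sum_{n=0}^{N-1}\mu_x(n).
\]
\end{theorem}
\begin{proof}
The first claim is clear. Along a branch $b$, each minimal element of the pending set $T$ is removed at rate one, and all other mergers destroy compatibility. The total rate is $\binom{w_b+|T|}2$. Divide the forward equation for $W_x(T)$ by $H(T)$ and sum over $\nn(T)=\nn$. Lemma \ref{hook} gives
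\[
\frac{\d}{\d x}M_x(\nn)=-\binom{w_b+|\nn|}{2}M_x(\nn)+\sum_i(n_i+1)M_x(\nn+\ee_i),
\]
where $M_x$ vanishes outside $\MM_b$. With $\theta=2w_b$ we have $\binom{w_b+n}2=\binom{w_b}2+\lambda_n$, and the ratio of $2^n/(\theta)_n$ to $2^{n+1}/(\theta)_{n+1}$ is $(\theta+n)/2$. Therefore
\[
\frac{\d}{\d x}\mu_x(\nn)=-\bigg\{\binom{w_b}2+\lambda_{|\nn|}\bigg\}\mu_x(\nn)
+\sum_i\frac{(n_i+1)(\theta+|\nn|)}2\,\mu_x(\nn+\ee_i).
\]
This is the forward equation solved by \eqref{F}.

The genealogies below two sister branches are independent. If their pending sets are $T'$ and $T''$, the pending set at the lower end of the parent $b$ is $T=T'\cup T''\cup V_b$. No new node lies below a node of $T'\cup T''$, so $H(T)=H(T')H(T'')\prod_{v\in V_b}h_v$. Moreover, $\nn(T)=\nn(T')*\nn(T'')$ and $|T|=|T'|+|T''|+|V_b|$. Summing over $T',T''$ yields \eqref{U}.

On the root branch $w_b=1$, so $\F_s$ preserves total mass and moves all of it to $0$ as $s\to\infty$. Since $\mu_x(0)=W_x(\emptyset)$ tends to $P_S(G)$ as $x$ goes up the root branch, the last claim follows.
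\end{proof}

For example, let $G$ and $S$ both be $((1,2),3)$, with an internal branch of length $t$. The weights at the top of that branch are $\mu(0)=1-e^{-t}$ and $\mu(1)=e^{-t}$. The corresponding coefficients in \eqref{U} are $1$ and $1/3$, which gives the familiar value $1-\frac23e^{-t}$.

\begin{corollary}
Statement C of Theorem \ref{main} holds.
\end{corollary}
\begin{proof}
The product \eqref{U} takes $O(N)$ operations for each of $|\MM_{b'}||\MM_{b''}|$ pairs. This number of pairs is a product of at most $2w$ positive integers with sum at most $N$. It is at most $N^{2w}$, and also at most $3^{N/3}$ because $k\le3^{k/3}$ for every integer $k\ge1$. The same bounds hold for $|\MM_b|$.

For the propagation, let $\mathcal R\mu(\kk)=\sum_i(k_i+1)\mu(\kk+\ee_i)/(|\kk|+1)$, which describes the removal of one uniformly chosen unit. Then
\[
\F_s(\mu)(\kk)=e^{-\binom{w_b}2s}\sum_{r=0}^{N}q_{|\kk|+r,|\kk|}(s)\,\mathcal R^r\mu(\kk).
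\]
The vectors $\mathcal R^r\mu$ cost $O(N^2|\MM_b|)$ operations in total. By \eqref{q}, the coefficients for $s=t_b$ are obtained from $e^{-t_b}$ with polynomially many operations. There are $O(N)$ branches.
\end{proof}

\section{Hardness}\label{sec:hard}

\subsection{Preliminary results}

Let $\perf(\Gamma)$ be the number of perfect matchings of a graph $\Gamma$. Computing it is \#P-hard \citep{V79}. The counting exponential time hypothesis states that, for some $\varepsilon>0$, the satisfying assignments of a 3-CNF formula in $n$ variables cannot be counted in time $O(2^{\varepsilon n})$ \citep{D14}. Under this hypothesis there is $\varepsilon_0>0$ such that $\perf(\Gamma)$ cannot be computed in time $O(2^{\varepsilon_0m})$ for graphs with $m$ edges \citep{C18}. We may assume that $\Gamma$ has an even number of vertices, none of them isolated. The following reduction is standard.

\begin{lemma}\label{graphs}
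Such a graph with $m$ edges can be transformed in polynomial time, without changing $\perf$, into a graph with all degrees in $\{1,2,3\}$ whose number of vertices is $O(m)$ and is a power of two.
\end{lemma}
\begin{proof}
If a vertex $v$ has degree at least four, move two of its edges to a new vertex $v'$, and add a vertex $v''$ adjacent to $v$ and $v'$. A perfect matching joins $v''$ to one of $v,v'$ and covers the other by an original edge, so $\perf$ is unchanged. After at most $2m$ steps all degrees are at most three. Then add disjoint edges.
\end{proof}

\paragraph{The species tree.}
Fix a power of two $K\ge2$ and integers $L_1,L_2,A\ge2$. A \emph{stem of size $L$} is a path of length $Lt$ with one extra species, called a \emph{spectator}, attached at each interior node. In the \emph{uniform} version of the construction, a stem has $L$ branches of length $t$. In the \emph{short} version, it has a lower branch of length $t$ and an upper branch of length $(L-1)t$. All internal branches outside the stems have length $t$. The tree $S$ is built as follows.
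\begin{enumerate}
\item For $i=1,\ldots,K$, the $i$th \emph{deme} is the tree
$(((a_{i1},a_{i2}),a_{i3}),((a'_{i1},a'_{i2}),a'_{i3}))$.
A stem of size $L_1$ is placed above its root.
\item These $K$ stems serve as the pendant branches of a complete balanced binary tree.
\item The resulting tree is joined, at a node $x_0$, to a binary tree on $A$ \emph{auxiliary} species.
\item Above $x_0$ is a stem of size $L_2$, the \emph{trunk}. Its upper end $x_1$ is at the root of $S$, whose other child is the parent of two species $o,o'$.
\end{enumerate}
We regard $x_0$ and $x_1$ as points of the trunk.

\paragraph{The gene trees.}
Call the $3K$ symbols $(i,r)$, with $i\le K$ and $r\le3$, \emph{ports}, and associate with $(i,r)$ the cherry $(a_{ir},a'_{ir})$. Split the ports into $3K/2$ ordered pairs $e=(e_1,e_2)$. Choose integers $X_e\ge3$ such that $A_0=A-\sum_e(X_e-2)\ge0$. The species other than $o,o'$ are arranged into disjoint \emph{blocks}.
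\begin{enumerate}
\item For each pair $e$, start from the cherry of $e_1$. Join to it, one at a time, an auxiliary species, the cherry of $e_2$, and $X_e-3$ further auxiliary species.
\item Join the remaining $A_0$ auxiliary species, one at a time, to a fixed spectator of the stem of the first deme.
\item Every other spectator is a block by itself.
\end{enumerate}
The tree $G$ is obtained by starting from $o$, joining the blocks one at a time, and finally joining $o'$. We call this caterpillar of blocks the \emph{backbone}. Let $\mathcal G$ be the family of all gene trees that arise in this way for the given $S$.

Each port cherry becomes available at the root of its deme. Every other internal node of a block has both auxiliary and non-auxiliary descendants, and becomes available at $x_0$. The number of these other nodes is
\[
Y=A_0+\sum_e(X_e-1)=A+3K/2 .
\]
The backbone nodes are ancestors of $o$ and are available only on the root branch. Hence the function $w(\cdot)$ on $S$ is the same for all $G\in\mathcal G$.

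\subsection{Mixture weights}

Let $P$ stand for either $P_S$ or $P_S^u$. A vector $\sigma\in\{0,1\}^{3K}$ will record which port cherries are still pending at $x_0$, and we say that these ports \emph{survive}. Put $\jj(\sigma)=(j_1,\ldots,j_K)$, where $j_i=\sum_r\sigma_{ir}$. Define
\begin{equation}\label{phi}
\varphi_X(0,0)=1,\quad \varphi_X(1,0)=\frac1X,\quad \varphi_X(0,1)=\frac2X,\quad
\varphi_X(1,1)=\frac3{X(X+1)},
\end{equation}
and let $\ell_G=A_0!\prod_e(X_e-1)!$, so that $\ell_G\le Y!$. Let $E$ be the integral of $\binom{w(z)}2$ over $S$ without its root branch.

\begin{proposition}\label{mixture}
There are numbers $\kappa\ge e^{-E}(N!)^{-2}$ and $\omega(\jj)>0$, not depending on $G\in\mathcal G$, such that
\begin{equation}\label{mix}
\frac{\ell_G\,P(G)}{\kappa}=\sum_\sigma\omega(\jj(\sigma))\prod_e\varphi_{X_e}(\sigma_{e_1},\sigma_{e_2})+\eta_G,
\qquad 0\le\eta_G\le Y!\,2^{Y+3K}e^{-L_2t}.
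\end{equation}
\end{proposition}
\begin{proof}
We first check that the same mergers are allowed below the root branch in the rooted and unrooted problems. Such a merger forms either the set $\{o,o'\}$ or a set that contains neither $o$ nor $o'$. For the unrooted tree to be $G$, this set must be one side of an edge of $G$. Edges on the path from $o$ to $o'$ separate these two species. Any other edge has a clade within a block on one side, and $o$, $o'$ and at least one whole block on the other. Thus in both problems the merger must form a clade within a block. It follows that
\[
P(G)=e^{-t}\sum_TW_{x_1}(T)R(T).
\]
Here $e^{-t}$ is the probability that $o,o'$ do not merge below the root, and $R(T)$ is the probability that the root population completes the required tree.

By exchangeability, $R(\emptyset)$ is the same for all $G\in\mathcal G$. It is at least the probability $2^{k-1}/\{k!(k-1)!\}$ of one prescribed sequence of mergers of $k\le N$ lineages, so $R(\emptyset)\ge(N!)^{-2}$. For general $T$, retain $o$, $o'$ and one lineage from each block. These lineages follow Kingman's coalescent and must form the backbone, so $R(T)\le R(\emptyset)$. Put $\kappa=e^{-E}R(\emptyset)$, and note that $E=E_{x_1}+t$.

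If $T\neq\emptyset$, some node is pending along the whole trunk. By \eqref{cost}, the inner integral in \eqref{W} is then at least $L_2t+\sum_{v\notin T}u_v$. Integrating each $u_v$ over $(0,\infty)$ gives $W_{x_1}(T)\le e^{-E_{x_1}}e^{-L_2t}$. There are at most $2^{Y+3K}$ sets $T$, so these terms contribute a remainder $\eta_G$ as in \eqref{mix}.

For $T=\emptyset$, split the integral \eqref{W} according to $\sigma$. It then factorizes into a part below $x_0$ and a part on the trunk. The first part is
\[
\alpha=\int\exp\bigg\{-\int_{z\text{ below }x_0}g_z(y(z))\,\d z\bigg\}\prod_v\d u_v,
\]
where $v$ runs over the port cherries that do not survive, all placed below $x_0$. The three cherries of a deme become available at the same point, so $\alpha=\alpha(\jj(\sigma))$.

The pending set $T_\sigma$ at $x_0$ consists of the surviving cherries and the $Y$ other block nodes. The integrand on the trunk is symmetric in their positions, and a fraction $1/H(T_\sigma)$ of their orderings is admissible. Identifying the trunk with $[0,L_2t]$, the second part is therefore $\beta(Y+|\sigma|)/H(T_\sigma)$, where
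\[
\beta(y)=\int_{[0,L_2t]^y}\exp\bigg\{-\int_0^{L_2t}g_z\big(\#\{l:u_l>z\}\big)\,\d z\bigg\}\d u .
\]
Set $\omega(\jj)=\alpha(\jj)\beta(Y+|\jj|)$.

It remains to compute $H(T_\sigma)$. The block of the leftover auxiliary species contributes $A_0!$, and each surviving cherry contributes $1$. In the block of $e$, put $s=\sigma_{e_1}+\sigma_{e_2}$. Its other nodes contribute
\[
(1+\sigma_{e_1})(2+s)(3+s)\cdots(X_e-1+s)
=(X_e-1)!\,\frac{(1+\sigma_{e_1})(X_e)_s}{(2)_s}
=\frac{(X_e-1)!}{\varphi_{X_e}(\sigma_{e_1},\sigma_{e_2})}.
\]
This proves \eqref{mix}.
\end{proof}

The weights in \eqref{mix} have the same structure as the smoothing weights in Section 3.2 of \citet{ALR22}. One factor depends only on the number of survivors from each population. It is multiplied by one factor for each type, which here is essentially the beta moment $(2)_s/(X_e)_s$. We next show that the first factor strongly favours one survivor per deme. Put $\one=(1,\ldots,1)$, $\tau=\min\{t,1\}$ and $c=e^{12}/\tau^2$.

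\begin{lemma}\label{weights}
\begin{itemize}
\item[(i)] If $|\jj|\ge K$ and $\jj\ne\one$, then $\omega(\jj)\le c^Ke^{-L_1t}\,\omega(\one)$.
\item[(ii)] The number $\log(1/\omega(\one))$ is bounded above by a polynomial in $K,L_1,A$. This polynomial depends on $t$ but not on $L_2$.
\end{itemize}
\end{lemma}
\begin{proof}
For $z$ below $x_0$, let $y_\jj(z)$ be the sum of $j_i$ over the demes whose root is below $z$. Put
\[
I(\jj)=\int_{z\text{ below }x_0}g_z(y_\jj(z))\,\d z .
\]
By \eqref{cost}, the inner integral defining $\alpha(\jj)$ is at least $I(\jj)+\sum_vu_v$. Hence $\alpha(\jj)\le e^{-I(\jj)}$.

For a lower bound on $\alpha(\one)$, restrict the $2K$ variables $u_v$ to $[0,\tau]$. On the lowest branch of the stem of a deme, $w(z)=3$ and $y(z)\le3$, so $g_z(y(z))\le12$. The inner integral is then at most $I(\one)+12K$, and
\begin{equation}\label{alpha}
\alpha(\one)\ge c^{-K}e^{-I(\one)}.
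\end{equation}

Now consider the points that lie at a given distance above the deme roots and below $x_0$. Since the tree is balanced, each of them lies above the same number $k$ of demes, and they share the same value $\bar w$ of $w(z)$. Write $y_\jj(z)=k+\delta_z$, so that $\sum_z\delta_z=|\jj|-K$. Summing over these points,
\[
\sum_z\{g_z(k+\delta_z)-g_z(k)\}=(\bar w+k)(|\jj|-K)+\sum_z\binom{\delta_z}{2}.
\]
For $|\jj|\ge K$ the right side is nonnegative. Within the stems, where $k=1$, it is at least one if $\jj\ne\one$. Indeed, either $|\jj|>K$, or some $j_i$ is zero and contributes $\binom{-1}2=1$. Integrating over the distance gives $I(\jj)\ge I(\one)+L_1t$. By \eqref{cost} we also have $\beta(y+1)\le\beta(y)$. Together with \eqref{alpha}, this proves (i).

Let $N_0\le6K+KL_1+A$ be the number of species below $x_0$. Below $x_0$, and on the lowest branch of the trunk, there are at most $N_0$ lineages, so the values of $g_z$ that occur there are at most $N_0^2$. Hence $I(\one)\le(KL_1+N_0)tN_0^2$. Since $Y+K\le N_0$, restricting all variables to $[0,\tau/N_0^2]$ gives $\beta(Y+K)\ge e^{-1}(\tau/N_0^2)^{N_0}$. These bounds and \eqref{alpha} prove (ii).
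\end{proof}

\subsection{Counting perfect matchings}

Lemma \ref{weights} is useful only after the components with fewer than $K$ survivors have been removed. For this we use the pole of \eqref{phi} at $X=-1$, which is present exactly when both cherries of the block survive. Since no gene tree has $X=-1$, we reach the pole by polynomial interpolation. Interpolation in counting reductions goes back to Valiant, and the grouping of variables used below is due to \citet{C18}.

Let $\Gamma$ be a graph as in Lemma \ref{graphs}, with vertices $1,\ldots,K$ and edge set $\Ed$. Its number $m$ of edges satisfies $K/2\le m\le3K/2$. Represent each edge by a pair of ports, one at each endpoint, using no port twice. Pair the remaining ports arbitrarily, and set $X_e=3$ for those pairs.

Fix an integer $1\le D\le3K/2$ and put $A=3K(2D+1)/2$. Divide $\Ed$ into $\gamma=\lceil m/D\rceil$ groups of at most $D$ edges. For $\XX$ in the grid $\{3,\ldots,2D+3\}^\gamma$, let $G_\XX\in\mathcal G$ be a gene tree in which $X_e$ equals the $l$th coordinate of $\XX$ for every edge $e$ of the $l$th group. The choice of $A$ ensures that $A_0\ge0$.

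A function $f$ on the grid extends uniquely to a polynomial of degree at most $2D$ in each variable. Define
\[
\Lambda f=(-1)^{m-K/2}\,3^{-K/2}\times\big\{\text{coefficient of }u^{m-K/2}\text{ in }f(u-1,\ldots,u-1)\big\}.
\]
By Lagrange's formula, $\Lambda f$ is a linear combination of the grid values, with rational coefficients that can each be computed in time polynomial in $K$. The nodes in the variable $u$ are $4,\ldots,2D+4$. The absolute values of the coefficients of each univariate Lagrange polynomial therefore sum to at most $(2D+5)^{2D}$. Consequently
\begin{equation}\label{norm}
\bigg|\Lambda\bigg(f\prod_{e\in\Ed}X_e(X_e+1)\bigg)\bigg|\le B\max|f|,
\qquad B=(2D+5)^{(2D+1)\gamma+2m},
\end{equation}
and $\log B=O(K\log K)$. Put
\[
Z(\Gamma)=\Lambda\bigg(\ell_{G_\XX}\,P(G_\XX)\prod_{e\in\Ed}X_e(X_e+1)\bigg).
\]

\begin{proposition}\label{select}
With $\kappa$ and $\omega$ as in Proposition \ref{mixture},
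\begin{equation}\label{error}
\bigg|\frac{Z(\Gamma)}{\kappa\,\omega(\one)}-\perf(\Gamma)\bigg|
\le(120c)^Ke^{-L_1t}+\frac{B\,Y!\,2^{Y+3K}}{\omega(\one)}\,e^{-L_2t}.
\end{equation}
\end{proposition}
\begin{proof}
Insert \eqref{mix} in the definition of $Z(\Gamma)$. By \eqref{norm}, the remainder $\eta_G$ accounts for at most the last term of \eqref{error}. The component $\sigma$ contributes $\{\omega(\jj(\sigma))/\omega(\one)\}\,\Lambda\Psi_\sigma$, where
\[
\Psi_\sigma(\XX)=\prod_{e\in\Ed}X_e(X_e+1)\prod_e\varphi_{X_e}(\sigma_{e_1},\sigma_{e_2}).
\]
This is a polynomial of degree at most $2D$ in each variable, so it coincides with its interpolant.

Set all variables equal to $u-1$. By \eqref{phi}, an edge of $\Gamma$ contributes $u(u-1)$ if neither of its ports survives, $u$ or $2u$ if one survives, and $3$ if both survive. The other pairs contribute constants in $(0,1]$. Let $\rho$ be the number of edges with two surviving ports, and $\rho_0$ the number with none. Then
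\[
\Psi_\sigma(u-1,\ldots,u-1)=C_\sigma\,u^{m-\rho}(u-1)^{\rho_0},\qquad 0<C_\sigma\le3^m .
\]
There are three cases.
\begin{itemize}
\item If $\rho<K/2$, then $\Lambda\Psi_\sigma=0$.
\item If $\rho\ge K/2$ and $\jj(\sigma)=\one$, there are exactly $K$ survivors, one at each vertex. They are therefore the ports of the edges of a perfect matching, and every perfect matching arises from exactly one such $\sigma$. Here $\rho=K/2$, $\rho_0=m-K/2$ and $C_\sigma=3^{K/2}$, so $\Lambda\Psi_\sigma=1$.
\item If $\rho\ge K/2$ and $\jj(\sigma)\ne\one$, then $|\jj(\sigma)|\ge K$ and Lemma \ref{weights}(i) applies. Moreover, $|\Lambda\Psi_\sigma|\le6^m$.
\end{itemize}
The second case contributes exactly $\perf(\Gamma)$. The third contributes at most $2^{3K}6^{3K/2}c^Ke^{-L_1t}$ in absolute value, and $8\cdot6^{3/2}<120$.
\end{proof}

\begin{proof}[Proof of statements A and B of Theorem \ref{main}]
Let $\Gamma$ be as above, and let $\Gamma_0$ consist of $K/2$ disjoint edges, so that $\perf(\Gamma_0)=1$. We use the same parameters $K,D,A,L_1,L_2$ for both graphs. They then share the species tree $S$, and hence the unknown constant $\kappa\omega(\one)$.

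Choose $L_1=O(K)$ so that the first term on the right of \eqref{error} is at most $2^{-K}/24$. By Lemma \ref{weights}(ii), we can then choose $L_2$ polynomial in $K$ so that the second term obeys the same bound for both graphs. Now $N$, $E$ and $\log(1/(\kappa\omega(\one)))$ are bounded above by polynomials in $K$. Replacing each $P(G_\XX)$ by a value within $2^{-d}$ changes $Z$ by at most $B\,Y!\,2^{-d}$, by \eqref{norm}. For a suitable $d$ polynomial in $K$, this is at most $\kappa\omega(\one)2^{-K}/24$. All three choices can be made by fixed polynomials whose coefficients depend only on $t$.

The computed values therefore satisfy
\[
\hat Z(\Gamma)=\kappa\omega(\one)\{\perf(\Gamma)+\xi\},\qquad
\hat Z(\Gamma_0)=\kappa\omega(\one)\{1+\xi_0\},\qquad |\xi|,|\xi_0|\le2^{-K}/8 .
\]
Since $\perf(\Gamma)\le3^{K/2}\le2^K$, we obtain
\[
\bigg|\frac{\hat Z(\Gamma)}{\hat Z(\Gamma_0)}-\perf(\Gamma)\bigg|
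=\frac{|\xi-\perf(\Gamma)\xi_0|}{1+\xi_0}\le\frac27 .
\]
Rounding the ratio gives $\perf(\Gamma)$. The procedure uses at most $2(2D+1)^{\lceil3K/(2D)\rceil}$ evaluations, with polynomial work for each.

For statement A, take $D=3K/2$ and the uniform version of $S$. There are $O(K)$ evaluations, all inputs have polynomial size, and every internal branch has length $t$. With Lemma \ref{graphs}, this is a polynomial-time Turing reduction from counting perfect matchings.

For statement B, take the short version of $S$. It has $N=7K+A+3=O(DK)$ species, and its internal branch lengths are polynomially bounded multiples of $t$. If the original graph has $m_0$ edges, then $K=O(m_0)$ by Lemma \ref{graphs}. Fix $D$ so large that, for large graphs, the number of evaluations is $O(2^{\varepsilon_0m_0/3})$. Then fix $\varepsilon>0$ so small that $\varepsilon N\le\varepsilon_0m_0/3$. An evaluation algorithm running in time $2^{\varepsilon N}$ times a polynomial would count perfect matchings in time $O(2^{\varepsilon_0m_0})$, which the hypothesis excludes.
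\end{proof}

The reduction uses a single species tree and varies only the gene tree. In these instances $w$ is at least $3K/2$, in agreement with statement C, by which the problem can be hard only when the discordance is unbounded.

\begin{thebibliography}{99}

\bibitem[Allman et al.(2011)]{ADR11}
Allman, E.S., Degnan, J.H. and Rhodes, J.A. (2011). Identifying the rooted species tree from the distribution of unrooted gene trees under the coalescent. \emph{J. Math. Biol.} \textbf{62}, 833--862.

\bibitem[Ascolani et al.(2022)]{ALR22}
Ascolani, F., Lijoi, A. and Ruggiero, M. (2022). Smoothing distributions for conditional Fleming--Viot and Dawson--Watanabe diffusions. arXiv preprint; published in \emph{Bernoulli} \textbf{29} (2023).

\bibitem[Bryant et al.(2012)]{B12}
Bryant, D., Bouckaert, R., Felsenstein, J., Rosenberg, N.A. and RoyChoudhury, A. (2012). Inferring species trees directly from biallelic genetic markers: bypassing gene trees in a full coalescent analysis. \emph{Mol. Biol. Evol.} \textbf{29}, 1917--1932.

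\bibitem[Curticapean(2018)]{C18}
Curticapean, R. (2018). Block interpolation: a framework for tight exponential-time counting complexity. \emph{Inform. and Comput.} \textbf{261}, 265--280.

\bibitem[Degnan and Salter(2005)]{DS05}
Degnan, J.H. and Salter, L.A. (2005). Gene tree distributions under the coalescent process. \emph{Evolution} \textbf{59}, 24--37.

\bibitem[Dell et al.(2014)]{D14}
Dell, H., Husfeldt, T., Marx, D., Taslaman, N. and Wahl\'en, M. (2014). Exponential time complexity of the permanent and the Tutte polynomial. \emph{ACM Trans. Algorithms} \textbf{10}, article 21.

\bibitem[Disanto and Rosenberg(2017)]{DR17}
Disanto, F. and Rosenberg, N.A. (2017). Enumeration of ancestral configurations for matching gene trees and species trees. \emph{J. Comput. Biol.} \textbf{24}, 831--850.

\bibitem[Ethier and Griffiths(1993)]{EG93}
Ethier, S.N. and Griffiths, R.C. (1993). The transition function of a Fleming--Viot process. \emph{Ann. Probab.} \textbf{21}, 1571--1590.

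\bibitem[Kingman(1982)]{K82}
Kingman, J.F.C. (1982). The coalescent. \emph{Stochastic Process. Appl.} \textbf{13}, 235--248.

\bibitem[Knuth(1998)]{Kn98}
Knuth, D.E. (1998). \emph{The Art of Computer Programming, Vol.~3: Sorting and Searching}, 2nd ed. Addison--Wesley.

\bibitem[Pamilo and Nei(1988)]{PN88}
Pamilo, P. and Nei, M. (1988). Relationships between gene trees and species trees. \emph{Mol. Biol. Evol.} \textbf{5}, 568--583.

\bibitem[Papaspiliopoulos and Ruggiero(2014)]{PR14}
Papaspiliopoulos, O. and Ruggiero, M. (2014). Optimal filtering and the dual process. \emph{Bernoulli} \textbf{20}, 1999--2019.

\bibitem[Papaspiliopoulos et al.(2016)]{PRS16}
Papaspiliopoulos, O., Ruggiero, M. and Span\`o, D. (2016). Conjugacy properties of time-evolving Dirichlet and gamma random measures. \emph{Electron. J. Stat.} \textbf{10}, 3452--3489.

\bibitem[Rannala and Yang(2003)]{RY03}
Rannala, B. and Yang, Z. (2003). Bayes estimation of species divergence times and ancestral population sizes using DNA sequences from multiple loci. \emph{Genetics} \textbf{164}, 1645--1656.

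\bibitem[Stadler and Degnan(2012)]{SD12}
Stadler, T. and Degnan, J.H. (2012). A polynomial time algorithm for calculating the probability of a ranked gene tree given a species tree. \emph{Algorithms Mol. Biol.} \textbf{7}, article 7.

\bibitem[Tavar\'e(1984)]{T84}
Tavar\'e, S. (1984). Line-of-descent and genealogical processes, and their applications in population genetics models. \emph{Theor. Popul. Biol.} \textbf{26}, 119--164.

\bibitem[Truszkowski et al.(2021)]{TSP21}
Truszkowski, J., Scornavacca, C. and Pardi, F. (2021). Computing the probability of gene trees concordant with the species tree in the multispecies coalescent. \emph{Theor. Popul. Biol.} \textbf{137}, 22--31.

\bibitem[Valiant(1979)]{V79}
Valiant, L.G. (1979). The complexity of computing the permanent. \emph{Theoret. Comput. Sci.} \textbf{8}, 189--201.

\bibitem[Wu(2012)]{W12}
Wu, Y. (2012). Coalescent-based species tree inference from gene tree topologies under incomplete lineage sorting by maximum likelihood. \emph{Evolution} \textbf{66}, 763--775.

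\bibitem[Wu(2016)]{W16}
Wu, Y. (2016). An algorithm for computing the gene tree probability under the multispecies coalescent and its application in the inference of population tree. \emph{Bioinformatics} \textbf{32}, i225--i233.

\end{thebibliography}

\end{document}
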